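\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

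\begin{document}

\title[Exact Fourier decay of subcritical GMC]{Exact almost sure Fourier decay of subcritical Gaussian multiplicative chaos on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact almost sure size of the largest Fourier coefficients of Gaussian multiplicative chaos on $\T^d$, for all $d\ge1$ and all $0<\gamma<\sqrt{2d}$. Previously only the polynomial exponent, the Fourier dimension $D$, was known. The maximum of $|n|^D|\widehat\mu(n)|^2$ over a dyadic annulus is asymptotic to $\Xi\log|n|$ if $\gamma<\sqrt{d/2}$, and to $\Xi\sqrt{\log|n|}$ if $\gamma=\sqrt{d/2}$. Here $\Xi$ is an explicit integral against the chaos of parameter $2\gamma$. If $\gamma>\sqrt{d/2}$, the maximum tends to zero, and an integral test describes its upper envelope. The results hold for every smooth log-correlated covariance and for the covariance of Chen, Lin and Qiu.
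\end{abstract}

\subjclass[2020]{Primary 60G57, 42A61; Secondary 60F15, 60G70}
\keywords{Gaussian multiplicative chaos; Fourier decay; Law of the logarithm; Integral test}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah85}, gives a meaning to the measure $e^{\gamma X(x)}\dd x$ when $X$ is a log-correlated Gaussian field; see \cite{RV14} for a survey. These measures are singular, yet their Fourier coefficients decay polynomially. The \emph{Fourier dimension} of a measure $\mu$ on $\T^d=\R^d/\Z^d$ is the supremum of the $s\in[0,d)$ for which $|\widehat\mu(n)|^2=O(|n|^{-s})$. For GMC it equals
\[
D=D_{\gamma,d}=\begin{cases}d-\gamma^2,&0<\gamma\le\sqrt{d/2},\\ (\sqrt{2d}-\gamma)^2,&\sqrt{d/2}\le\gamma<\sqrt{2d}.\end{cases}
\]
This formula was conjectured on the circle by Garban and Vargas \cite{GV23}, and proved for $d\le2$ by Lin, Qiu and Tan \cite{LQT24,LQT25}. Chen, Lin and Qiu \cite{CLQ25} proved it on $\T^d$ for all $d$, for one specially constructed covariance. Orsoni and Verreault \cite{OV26} then extended it to every smooth log-correlated covariance.

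These theorems determine the decay up to a factor $|n|^{o(1)}$, and leave the following question.
\begin{center}
\emph{How large does $|n|^{D}|\widehat\mu(n)|^2$ get along a typical realization?}
\end{center}
Garban and Vargas asked for the optimal almost sure asymptotics, and the optimal logarithmic correction is among the open questions in \cite{OV26}. At the critical parameter $\gamma=\sqrt{2d}$, Wong \cite{Won26} proved logarithmic decay, and Cai, Chen, Fang and Guo \cite{CCFG26} found an integral test on the circle. As the latter authors point out, their theorem does not determine the subcritical envelopes.

In this paper we answer the question in every dimension and in the whole subcritical range. The answer takes three different forms.

\subsection{Main results}

Write $|x|$ for the distance from $x\in\T^d$ to $0$. We call a kernel \emph{layered} if it has the form $\sum_{j\ge1}K_j(x-x')$, where the $K_j$ are real, smooth, positive definite functions on $\T^d$ such that
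\begin{itemize}
\item[(L1)] $K_j(x)=0$ for $|x|\ge3\cdot2^{-j}$;
\item[(L2)] $\inf_jK_j(0)>0$, and $\|\partial^\alpha K_j\|_\infty\le C_\alpha2^{j|\alpha|}$ for every multi-index $\alpha$;
\item[(L3)] $\sum_jK_j(x)=\log(1/|x|)+g(x)$ for $x\ne0$, with $g\in C(\T^d)$.
\end{itemize}
A covariance kernel $K$ is \emph{admissible} if it differs from a layered kernel by a function in $C^\infty(\T^d\times\T^d)$. It need not be stationary. The kernel of \cite{CLQ25} is admissible. So is every smooth log-correlated covariance in the sense of \cite{OV26}, which means that $K$ is smooth off the diagonal and $K(x,x')+\log|x-x'|$ is smooth near it (see \S\ref{ssec:admissible}). This includes the Gaussian free fields on the circle and on $\T^2$.

Let $g_K(x)=\lim_{x'\to x}(K(x,x')+\log|x-x'|)$. For $\gamma\le\sqrt{d/2}$, put
\[
\Xi=d\,c_{\gamma,d}\int_{\T^d}e^{\gamma^2g_K(x)}\,\GMC_K^{2\gamma}(\mathrm dx),\qquad
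c_{\gamma,d}=\pi^{\gamma^2-d/2}\,\frac{\Gamma((d-\gamma^2)/2)}{\Gamma(\gamma^2/2)}.
\]
Here $\GMC_K^{2\gamma}$ and $\GMC_K^\gamma$ are built from the same field. When $2\gamma=\sqrt{2d}$, the former is the critical chaos in the Seneta--Heyde normalization (see \S\S\ref{ssec:critical}--\ref{ssec:admissible}). Almost surely $0<\Xi<\infty$.

Let $\cA_k=\{n\in\Z^d:2^k\le|n|<2^{k+1}\}$. A \emph{gauge} is a nondecreasing function $\Lambda$ on $[1,\infty)$ such that $\Lambda(1)=1$ and $\Lambda(t)/\sqrt t$ is nonincreasing.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $K$ be an admissible kernel on $\T^d$, and let $\mu=\GMC_K^\gamma$.
\begin{enumerate}
\item If $0<\gamma<\sqrt{d/2}$, then almost surely
\[
\lim_{k\to\infty}\max_{n\in\cA_k}\frac{|n|^{D}|\widehat\mu(n)|^2}{\log|n|}=\Xi.
\]
\item If $\gamma=\sqrt{d/2}$, then almost surely
\[
\lim_{k\to\infty}\max_{n\in\cA_k}\frac{|n|^{D}|\widehat\mu(n)|^2}{\sqrt{\log|n|}}=\Xi.
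\]
\item If $\sqrt{d/2}<\gamma<\sqrt{2d}$ and $\Lambda$ is a gauge, then almost surely
\[
\limsup_{|n|\to\infty}|n|^{D/2}\Lambda(\log|n|)^{\gamma/\sqrt{2d}}\,|\widehat\mu(n)|=
\begin{cases}0,&\text{if }\int_1^\infty\Lambda(t)t^{-3/2}\dd t<\infty,\\[1mm]
\infty,&\text{if }\int_1^\infty\Lambda(t)t^{-3/2}\dd t=\infty.\end{cases}
\]
\end{enumerate}
\end{theorem}

Taking $\Lambda(t)=t^a$ with $0\le a\le1/2$ in (3), we obtain the following.

\begin{corollary}
Almost surely,
\[
\limsup_{|n|\to\infty}\frac{\log\big(|n|^{D}|\widehat\mu(n)|^2\big)}{\log\log|n|}=
\begin{cases}1,&0<\gamma<\sqrt{d/2},\\ 1/2,&\gamma=\sqrt{d/2},\\ -\gamma/\sqrt{2d},&\sqrt{d/2}<\gamma<\sqrt{2d}.\end{cases}
\]
In particular the Fourier dimension is $D$, and the endpoint bound $|\widehat\mu(n)|^2=O(|n|^{-D})$ holds if and only if $\gamma>\sqrt{d/2}$.
\end{corollary}

\begin{remark*}
The corollary contains \cite[Theorem~1.1]{CLQ25} and \cite[Theorem~1.1]{OV26}. Our proof uses neither of them.
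\end{remark*}

\begin{remark*}
On the circle, for $\gamma<1/\sqrt2$, Garban and Vargas \cite{GV23} showed that a single rescaled coefficient converges in law to a Gaussian variable whose variance is proportional to the mass of $\GMC^{2\gamma}$. Part (1) is the matching law for the maximum. Part (3) parallels Hu's integral test for the minimum of a branching random walk \cite{Hu15}. Formally setting $d=1$ and $\gamma=\sqrt2$ in (3) gives the test of \cite{CCFG26}, but our proof does not cover the critical parameter.
\end{remark*}

\subsection{Outline of the proof}

A smooth change of the kernel multiplies the chaos by a smooth positive function, so the work is done for layered kernels. In the three propositions below, $K$ is layered and $\mu=\GMC_K^\gamma$.

We use several earlier ideas. The vector-valued treatment of Fourier coefficients comes from \cite{CHQW24,LQT24}, and its combination with smooth layers and smooth partitions of unity from \cite{CLQ25}. From \cite{OV26} we take the splitting into a coarse and a fine part, the reduction by smooth fields (see also \cite{JSW19}), and the use of heavy sets together with a zero--one law. Our barrier arguments adapt those for branching random walks and critical chaos \cite{AS14,Hu15,DRSV14a,DRSV14b}.

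\subsubsection{Gaussian behaviour up to the threshold}
Put $b_k=1$ if $\gamma<\sqrt{d/2}$, and $b_k=\sqrt{k\log2}$ if $\gamma=\sqrt{d/2}$.

\begin{proposition}\label{prop:A}
Let $\gamma\le\sqrt{d/2}$, and let $w\in C^\infty(\T^d)$ be positive and deterministic. Almost surely,
\[
\lim_{k\to\infty}\frac{b_k}{k\log2}\max_{n\in\cA_k}|n|^D|\widehat{w\mu}(n)|^2=d\,c_{\gamma,d}\,e^{\gamma^2g(0)}\int w^2\dd\GMC_K^{2\gamma}.
\]
\end{proposition}

We condition on the field at a scale slightly coarser than $2^{-k}$, and compare the whole vector of coefficients in $\cA_k$ with a Gaussian vector. At $\gamma=\sqrt{d/2}$, the conditional variance is a critical additive martingale. For branching random walks, the rescaled martingale converges in probability but not almost surely \cite{AS14}. We therefore remove the highest points of the field. The remaining variance converges almost surely, and the removed part has small Fourier coefficients.

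\subsubsection{Exceptional points beyond the threshold}
Let $\sD_j$ be the family of dyadic cubes of side $2^{-j}$ in $\T^d$. For a gauge $\Lambda$, put
\[
\sigma_j=\Lambda(j)j^{-3/2},\qquad\omega_j=2^{-jD/2}\Lambda(j)^{-\gamma/\sqrt{2d}}.
\]

\begin{proposition}\label{prop:B}
Let $\sqrt{d/2}<\gamma<\sqrt{2d}$ and $\sum_j\sigma_j<\infty$. Almost surely, $\max_{n\in\cA_k}|\widehat\mu(n)|=o(\omega_k)$.
\end{proposition}

\begin{proposition}\label{prop:C}
Let $\sqrt{d/2}<\gamma<\sqrt{2d}$ and $\sum_j\sigma_j=\infty$. Almost surely, $\limsup_j\omega_j^{-1}\max_{I\in\sD_j}\mu(I)=\infty$.
\end{proposition}

Proposition~\ref{prop:B} is the harder one, because a maximum over $2^{kd}$ frequencies normally costs a power of $k$, and no loss is allowed. Within a block of side $2^{r-k}$, the cost in the $q$-th moment is only $r^{q-1}$. On the other hand, the probability that the field stays below a barrier for $r$ generations and ends close to it is $O(1/r)$. When $\gamma>\sqrt{d/2}$ we may take $q<2$, so the gain exceeds the cost. We use this along a sequence of growing blocks, which we merge by a Rosenthal inequality whose leading constant is close to one.

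\subsection{Organization of the paper}
Notation and general probabilistic tools are collected in \S\ref{sec:prelim}. In \S\ref{sec:field} we prove the local Fourier estimate and the barrier estimates, and relate admissible kernels to layered ones. In \S\ref{sec:proof} we deduce Theorem~\ref{thm:main} from the three propositions and then prove them. Appendix~\ref{app} contains the proofs of the general tools.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\widehat\nu(n)=\int e^{-2\pi in\cdot x}\nu(\mathrm dx)$, and identify a density with the measure it defines. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, never depend on scale indices or positions. In almost sure statements, the constants in $O(\cdot)$ may be random. Set
\[
\gamma_c=\sqrt{2d},\qquad p=\gamma_c/\gamma.
\]
Thus $\gamma=\sqrt{d/2}$ corresponds to $p=2$.

For a cube $I$, let $2I$ be the concentric cube of twice the side. For $j\ge1$, fix a smooth partition of unity $(\varphi_I)_{I\in\sD_j}$, where $\varphi_I\ge0$ is supported in $2I$ and $\|\partial^\alpha\varphi_I\|_\infty\le C_\alpha2^{j|\alpha|}$. We use the norms
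\[
\|f\|_j=\sup_{n\in\Z^d}(1+2^{-j}|n|)^d|\widehat f(n)|.
\]

Unless stated otherwise, $K$ is layered. Let $\psi_j$ be independent smooth centered Gaussian fields with covariances $K_j$, which we call the \emph{layers}. Put
\[
X_j=\sum_{i\le j}\psi_i,\qquad t_j=\sum_{i\le j}K_i(0),\qquad\sG_j=\sigma(\psi_1,\dots,\psi_j),\qquad\rho_j=e^{\gamma X_j-\gamma^2t_j/2}.
\]
Then $\mu=\lim_j\rho_j$ weakly, almost surely. Moreover $\mu=\rho_j\mu^{>j}$, where $\mu^{>j}$ is the chaos of the layers with index larger than $j$. Let $K_{>j}=\sum_{i>j}K_i$. By (L2) and (L3),
\begin{equation}\label{eq:tail-kernel}
K_{>j}(x)=\log(1/|x|)+g(x)-t_j+O(2^j|x|).
\end{equation}
Taking $|x|=3\cdot2^{-j}$ gives $t_j=j\log2+O(1)$. Hence $K_{>j}(x)\le\log_+(2^{-j}/|x|)+C$. The mass of a cube under a subcritical chaos has finite moments of all orders $0<s<2d/\gamma^2$ \cite{Kah85,RV14}. Rescaling and Kahane's convexity inequality therefore give
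\begin{equation}\label{eq:fine}
\sup_j\max_{I\in\sD_j}\E\big[(2^{jd}\mu^{>j}(2I))^s\big]<\infty,\qquad1\le s<p^2.
\end{equation}

By (L1), the layers with index larger than $j$ have independent restrictions to sets at mutual distance at least $3\cdot2^{-j-1}$. Reducing positions modulo $8$, we split $\sD_j$ into at most $8^d$ \emph{colour classes}. Within one class, the restrictions of these layers to the cubes $2I$ are independent.

\subsection{Key technical tools}

The next three lemmas are variants of known results. We prove them in Appendix~\ref{app}.

\subsubsection{Sums of independent vectors}
Part (a) below is the type inequality, part (b) is due to Yurinskii, and part (c) is a form of Rosenthal's inequality; see \cite{LT91} for background.

\begin{lemma}\label{lem:vectors}
Let $S=\sum_iZ_i$ be a finite sum of independent centered random vectors in a separable Banach space, with finite moments of all orders. Let $1<q\le2$.
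\begin{itemize}
\item[(a)] If the space is $L^Q$ with $2\le Q<\infty$, then $\E\|S\|^q\le CQ^{q-1}\sum_i\E\|Z_i\|^q$, with $C$ absolute.
\item[(b)] $\operatorname{Var}\|S\|\le4\sum_i\E\|Z_i\|^2$.
\item[(c)] Let $v=\E\|S\|^q+\sum_i\E\|Z_i\|^q$. For every integer $s\ge3$ and every $0<\eps\le1$,
\[
\E\|S\|^s\le(1+\eps)\sum_i\E\|Z_i\|^s+C_s\eps^{-s}v^{s/q}.
\]
\end{itemize}
\end{lemma}

\subsubsection{Gaussian comparison of maxima}
In a \emph{dependency graph} for a family of random vectors, two disjoint subfamilies with no edge between them are independent. The next lemma follows the method of \cite{Rol13,CCK13}.

\begin{lemma}\label{lem:gauss}
Let $S=\sum_aZ_a$ be a finite sum of centered random vectors in $\R^L$, $L\ge3$, with finite third moments and a dependency graph. Let $G$ be a centered Gaussian vector with the covariance of $S$. For every $t\in\R$,
\[
\PP(\max_iS_i>t+2)\le\PP(\max_iG_i>t)+C(\log L)^2\sum_a\E\|Z_a\|_\infty^3,
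\]
and the same holds with $S$ and $G$ exchanged. The constant depends only on the maximal degree of the graph.
\end{lemma}

\subsubsection{Ballot estimates}

\begin{lemma}\label{lem:ballot}
Let $(S_i)$ start at $0$ and have independent centered Gaussian steps, with variances between two positive constants. Let $a,b\ge0$, $z\in\R$ and $n\ge1$, and put $\tau_a=\min\{i:a+S_i<0\}$.
\begin{itemize}
\item[(a)] The process $(a+S_n)\one_{\{\tau_a>n\}}$ is a submartingale with mean in $[a,a+C]$. Moreover $\PP(\tau_a>n)\lesssim(1+a)n^{-1/2}$.
\item[(b)] The probability that $S_i\ge-a$ for $i\le n/3$, that $S_i\ge z-b$ for $2n/3\le i\le n$, and that $S_n\in[z,z+1]$, is
\[
\lesssim\min\Big\{1,\frac{1+a}{\sqrt n}\Big\}\frac{1+b}n.
\]
\item[(c)] Let $n\ge2$ and $b\le\sqrt n$. The probability that $S_i\ge-1$ for $i\le n$, that $S_i\ge b$ for $n/2\le i\le n$, and that $S_n\le b+1$, is $\gtrsim n^{-3/2}$.
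\item[(d)] $\PP(|S_n|\le a)\le\PP(\tau_a>n)\le\PP(|S_n|\le a+\log n)+C/n$.
\end{itemize}
\end{lemma}

\section{Local estimates and barriers for layered fields}\label{sec:field}

\subsection{The local Fourier estimate}

For $I\in\sD_j$ and $1\le i\le j+1$, define
\[
\zeta_{i,I}=\max_{|\alpha|\le d}2^{-i|\alpha|}\sup_{2I}|\partial^\alpha\psi_i|,\qquad R_I=\sum_{i=1}^j2^{i-j}\zeta_{i,I}.
\]
By (L2), the derivatives of $\psi_i(2^{-i}\,\cdot)$ have variances bounded uniformly in $i$. Sobolev embedding and Gaussian concentration then give $\E e^{\lambda\zeta_{i,I}}\le C_\lambda$ for all $\lambda\ge0$. By convexity,
\begin{equation}\label{eq:jensen}
e^{\lambda R_I}\le\sum_{i=1}^j2^{i-j}e^{2\lambda\zeta_{i,I}},
\end{equation}
so also $\E e^{\lambda R_I}\le C_\lambda$. These bounds persist if we tilt the law by $e^{\gamma'X_j(x)}$ for a fixed $\gamma'$. Indeed, the tilt only shifts $\psi_i$ by $\gamma'K_i(\cdot-x)$ for $i\le j$, which changes $\zeta_{i,I}$ by $O(1)$.

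For $m\le j$ and $1\le|\alpha|\le d$ we have
\begin{equation}\label{eq:osc}
\sup_{2I}|\partial^\alpha X_m|\le2^{j|\alpha|}R_I,\qquad\sup_{2I}X_m-\inf_{2I}X_m\le2dR_I.
\end{equation}
With $C_0=2d\gamma+1$, put
\[
a_I=e^{C_0R_I}\,2^{-jd}\inf_{2I}\rho_j.
\]
Tilting by $\rho_j(x)^s$ at a point $x\in I$ gives, for $s\ge1$,
\begin{equation}\label{eq:tau}
\E\sum_{I\in\sD_j}a_I^s\lesssim2^{-j\tau(s)},\qquad\tau(s)=(s-1)(d-s\gamma^2/2).
\end{equation}

Let $\Delta_j=\rho_{j+1}-\rho_j$, and let $f_I=\varphi_I\Delta_j$ for $I\in\sD_j$. A \emph{multiplier of order $j$} is a smooth $\sG_j$-measurable function $\chi$ such that
\[
\sup_{2I}|\partial^\alpha\chi|\le B2^{j|\alpha|}(1+R_I)^d\qquad(I\in\sD_j,\ |\alpha|\le d),
\]
where $B$ is a fixed constant. The Leibniz rule and \eqref{eq:osc} give, for $|\alpha|\le d$,
\begin{equation}\label{eq:deriv}
2^{-j|\alpha|}\sup_{2I}|\partial^\alpha(\chi\rho_j)|\lesssim2^{jd}a_I,\qquad
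2^{-j|\alpha|}\|\partial^\alpha(\chi f_I)\|_\infty\lesssim2^{jd}a_Ie^{C\zeta_{j+1,I}}.
\end{equation}
In particular $\E[\|f_I\|_j^s\mid\sG_j]\lesssim a_I^s$ for each $s\ge1$.

The next lemma is a local inequality of Salem--Zygmund type \cite{SZ54}.

\begin{lemma}\label{lem:local}
Let $1<q\le2$ and $1\le r\le j$, and let $\chi$ be a multiplier of order $j$. Let $\mathcal I\subset\sD_j$ be a $\sG_j$-measurable family contained in a cube $J$ of side $2^{r-j}$. Then
\[
\E\Big[\Big\|\sum_{I\in\mathcal I}\chi f_I\Big\|_j^q\Bigm|\sG_j\Big]\lesssim r^{q-1}\sum_{I\in\mathcal I}a_I^q.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal I$ lies in one colour class. Given $\sG_j$, the summands are then independent and centered. Fix $|\alpha|\le d$. Lift $J$ to $\R^d$, and regard $F_I=2^{-j|\alpha|}\partial^\alpha(\chi f_I)$ as a function on $\R^d$ supported in $2I$. It suffices to bound $\|\widehat F\|_{L^\infty(\R^d)}$ for $F=\sum_{I\in\mathcal I}F_I$.

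Let $Q=r+1$. We have $\widehat F=\widehat F*\widehat\vartheta$, where $\vartheta$ is a rescaled bump function equal to $1$ on $2J$. H\"older's inequality gives $\|\widehat F\|_\infty\lesssim2^{(r-j)d/Q}\|\widehat F\|_Q$. By \eqref{eq:deriv} and the Hausdorff--Young inequality, $\|\widehat F_I\|_Q\lesssim2^{jd/Q}a_Ie^{C\zeta_{j+1,I}}$. Both constants are independent of $Q$. Since $2^{rd/Q}\le2^d$, Lemma~\ref{lem:vectors}(a) completes the proof.
\end{proof}

Taking $r=j$ and using \eqref{eq:tau}, we obtain the rough bound
\begin{equation}\label{eq:rough}
\E\|\chi\Delta_j\|_j^q\lesssim j\,2^{-j\tau(q)},\qquad1<q\le2.
\end{equation}

\subsection{Barrier estimates}

Define
\[
V_j=2dt_j-\gamma_cX_j,\qquad W_j=e^{\gamma_cX_j-dt_j}\asymp2^{jd}e^{-V_j}.
\]
High points of the field are low points of $V_j$. For $\gamma\ge\sqrt{d/2}$, a direct computation gives
\begin{equation}\label{eq:rhoV}
2^{-jd}\rho_j\asymp2^{-jD/2}e^{-V_j/p}.
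\end{equation}
Given a point $x$, let $\Q=\Q_x$ be the law with density $W_j(x)$ on $\sG_j$ for every $j$. Under $\Q$ the layers are still independent, and $(V_j(x))_j$ is a centered walk as in Lemma~\ref{lem:ballot}. We often omit $x$.

Given a gauge $\Lambda$ and a number $A\ge1$, put $y_0=0$, $y_j=\log\Lambda(j)$, and
\[
U_j(x)=V_j(x)-y_j+A,\qquad\cB_j(x)=\{U_i(x)\ge0\text{ for all }i\le j\}.
\]
For $1\le i\le j$ we have $0\le y_j-y_i\le\frac12\log(j/i)$. So $y$ is nondecreasing, and it varies by at most $1$ on the last third of any interval $[i,j]$ with $i\ge0$. Lemma~\ref{lem:ballot}(b) therefore gives, for $0\le i<j$ and $b\ge0$,
\begin{equation}\label{eq:ballot}
\Q\big(\cB_j,\ U_j\in[b,b+1]\bigm|\sG_i\big)\lesssim\one_{\cB_i}\min\Big\{1,\frac{1+U_i}{\sqrt{j-i}}\Big\}\frac{1+b}{j-i}.
\end{equation}
In this subsection constants do not depend on $A$. Afterwards they may.

\begin{lemma}\label{lem:key}
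There is $\theta>0$ such that, for all $\lambda\ge0$ and $x\in I\in\sD_j$,
\[
\E_{\Q}\big[e^{\lambda R_I-\theta U_j};\cB_{j-1}\big]\le C_\lambda Aj^{-3/2}.
\]
\end{lemma}

\begin{proof}
Choose $\theta$ so small that $\E_\Q e^{-\theta(U_i-U_{i-1})}\le\sqrt2$ for all $i$. By \eqref{eq:jensen} and independence, the left side is at most
\[
\sum_{i=1}^j2^{i-j}\,\E_\Q\big[e^{2\lambda\zeta_{i,I}-\theta(U_j-U_{i-1})}\big]\,\E_\Q\big[e^{-\theta U_{i-1}};\cB_{i-1}\big].
\]
The first expectation is at most $C_\lambda2^{(j-i)/2}$. The second is $\lesssim Ai^{-3/2}$ by \eqref{eq:ballot}.
\end{proof}

\begin{proposition}\label{prop:barrier}
Suppose $\sum_j\sigma_j<\infty$, and fix $\lambda\ge0$. Let $\Omega_A$ be the event that, for all $j\ge1$,
\[
\inf_{2I}U_j\ge\lambda R_I\ \text{ for every }I\in\sD_j,\qquad\text{and}\qquad W_j(\T^d)\le Ae^{-y_j}.
\]
Then $\PP(\Omega_A)\to1$ as $A\to\infty$.
\end{proposition}

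\begin{proof}
Suppose the first condition fails for the first time in generation $j$, on a cube $I$ with center $x$. Then $\cB_{j-1}(x)$ holds. By \eqref{eq:osc}, also $U_j(x)<\lambda'R_I$, where $\lambda'=\lambda+2d\gamma_c$. The probability of this event is
\[
\E_\Q\big[W_j^{-1};\cB_{j-1},\,U_j<\lambda'R_I\big]\lesssim2^{-jd}e^{y_j-A}\,\E_\Q\big[e^{(1+\theta)\lambda'R_I-\theta U_j};\cB_{j-1}\big]\lesssim2^{-jd}Ae^{-A}\sigma_j.
\]
Summing over $I$ and $j$, the first condition fails with probability $O(Ae^{-A})$.

The process $\widetilde W_j=\int\one_{\cB_j}W_j\dd x$ is a nonnegative supermartingale. Its mean is $\lesssim Aj^{-1/2}$ by Lemma~\ref{lem:ballot}(a). The maximal inequality gives, with $N$ ranging over the powers of $2$,
\[
\sum_N\PP\Big(\sup_{j\ge N}\widetilde W_j>e^{-y_{2N}}\Big)\lesssim A\sum_N\Lambda(N)N^{-1/2}<\infty.
\]
So $\sup_je^{y_j}\widetilde W_j<\infty$ almost surely. When the first condition holds, $\widetilde W_j=W_j(\T^d)$ for all $j$. Letting $A\to\infty$, we get $\sup_je^{y_j}W_j(\T^d)<\infty$ almost surely.
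\end{proof}

With $\Lambda(t)=t^{1/4}$, we see that almost surely
\begin{equation}\label{eq:as}
\inf_{j,x}V_j(x)>-\infty,\qquad W_j(\T^d)=O(j^{-1/4}).
\end{equation}
Second moments in the presence of a barrier will be estimated by the next lemma.

\begin{lemma}\label{lem:two}
Let $N(x)=F(\psi_1(x),\dots,\psi_n(x))$, where $F\ge0$ is measurable. For $0\le l\le n$,
\[
\sum_{J\in\sD_l}\E\Big(\int_JN\dd x\Big)^2\lesssim\sum_{i=l}^n2^{-id}\,\E\big[\E[N(0)\mid\sG_i]^2\big].
\]
\end{lemma}

\begin{proof}
For $x,x'$ in the same cube $J$, let $i$ be the least integer in $[l,n]$ with $|x-x'|\ge3\cdot2^{-i-1}$, or $i=n$ if there is none. Given $\sG_i$, the variables $N(x)$ and $N(x')$ are independent. By the Cauchy--Schwarz inequality and stationarity, $\E[N(x)N(x')]\le\E[\E[N(0)\mid\sG_i]^2]$. The pairs with a given $i$ have total measure $\lesssim2^{-id}$.
\end{proof}

\subsection{The critical chaos}\label{ssec:critical}

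For $\star$-scale invariant fields, the following construction is due to \cite{DRSV14a}, and the limit agrees with the Seneta--Heyde limit of $\sqrt{t_j}\,W_j$ \cite{DRSV14b}. We include a proof for layered kernels.

\begin{lemma}\label{lem:critical}
Almost surely, $\sup_j\int|V_j|W_j\dd x<\infty$, and $(\pi d)^{-1/2}V_jW_j$ converges weakly to a nonzero finite positive measure. We denote this measure by $\GMC_K^{\gamma_c}$.
\end{lemma}

\begin{proof}
Take $\Lambda\equiv1$, so that $U_j=V_j+A$. For continuous $f\ge0$, Lemma~\ref{lem:ballot}(a) shows that $M_j(f)=\int fU_j\one_{\cB_j}W_j\dd x$ is an $L^1$-bounded submartingale. On the event $\{\inf V\ge-A\}$, it equals $\int fV_jW_j\dd x+o(1)$, by \eqref{eq:as}. Letting $A\to\infty$ gives everything except that the limit is nonzero.

By Lemma~\ref{lem:two}, Lemma~\ref{lem:ballot}(a) and \eqref{eq:ballot},
\[
\E[M_j(1)^2]\lesssim\sum_{i\ge0}\E_\Q\big[(1+U_i)^2e^{-U_i};\cB_i\big]<\infty.
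\]
Hence $\lim_jM_j(1)$ has mean at least $A$. By \eqref{eq:as}, this limit is at most $\lim_j\int V_jW_j\dd x$, so the latter is positive with positive probability. Changing finitely many layers multiplies $W_j$ by a fixed positive continuous function, and adds a fixed continuous function to $V_j$. Since $W_j(\T^d)\to0$, this does not affect whether the limit is nonzero. Kolmogorov's zero--one law finishes the proof.
\end{proof}

\subsection{Admissible kernels}\label{ssec:admissible}

Let $\Phi\ge0$ be a smooth radial positive definite function on $\R^d$, supported in the unit ball, with $\Phi(0)=1$. The periodizations of $H_j(x)=\int_1^2\Phi(2^jux)\,\mathrm du/u$ satisfy (L1) and (L2). Their sum is smooth away from $0$, and near $0$ it equals
\[
\log(1/|x|)+\mathrm{const}-\int_0^2(\Phi(ux)-1)\,\frac{\mathrm du}u.
\]
So every smooth log-correlated covariance is admissible. The layers of \cite{CLQ25} are convolutions of the $H_j$ with probability densities, so they inherit the derivative bounds in (L2). Their variances are positive, and the remaining conditions follow from \cite[Proposition~3.1, (P1)--(P3)]{CLQ25}.

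Now let $K=K^0+S$, with $K^0$ layered and $S(x,x')=\sum_{a,b}s_{ab}e^{2\pi i(a\cdot x-b\cdot x')}$ smooth. The kernel $S_-(x,x')=\sum_{a,b}|s_{ab}|e^{2\pi ia\cdot(x-x')}$ is a smooth covariance. So is $S_+=S+S_-$, by diagonal dominance. We have $K+S_-=K^0+S_+$, and adding an independent smooth field multiplies a chaos by the normalized exponential of that field. We can therefore couple the fields with covariances $K$ and $K^0$ so that they differ by a smooth random function $Y$, and
\begin{equation}\label{eq:transfer}
\GMC_K^{\gamma'}(\mathrm dx)=e^{\gamma'Y(x)-\gamma'^2S(x,x)/2}\,\GMC_{K^0}^{\gamma'}(\mathrm dx)
\end{equation}
for each $\gamma'<\gamma_c$. For $\gamma'=\gamma_c$ we take \eqref{eq:transfer} as the definition. This is the usual way to extend critical chaos to general kernels; compare \cite{JSW19}.

\section{Exact Fourier decay of Gaussian multiplicative chaos}\label{sec:proof}

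We first deduce the main theorem from the three propositions of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:transfer}, $\mu=w_*\mu^0$, where $\mu^0=\GMC_{K^0}^\gamma$ and $w_*=e^{\gamma Y-\gamma^2S(x,x)/2}$. The weight $w_*$ is smooth and positive, but it is not independent of $\mu^0$.

Let $\omega(n)$ be the rate for $|\widehat\mu(n)|$ in the relevant part of the theorem, with $|n|$ replaced by $|n|+3$. In all three parts, $\omega(n-\ell)\lesssim(1+|\ell|)^d\omega(n)$. Since $\widehat{w\mu^0}=\widehat w*\widehat{\mu^0}$, every smooth $w$ satisfies
\begin{equation}\label{eq:conv}
\limsup_{|n|\to\infty}\frac{|\widehat{w\mu^0}(n)|}{\omega(n)}\lesssim\Big(\sum_\ell(1+|\ell|)^d|\widehat w(\ell)|\Big)\limsup_{|n|\to\infty}\frac{|\widehat{\mu^0}(n)|}{\omega(n)}.
\end{equation}

For (1) and (2), apply Proposition~\ref{prop:A} to all positive trigonometric polynomials with rational coefficients, including $w=1$. Applying \eqref{eq:conv} to differences, we see that its conclusion holds almost surely for all positive smooth $w$ simultaneously. We may thus take $w=w_*$. By \eqref{eq:transfer},
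\[
e^{\gamma^2g(0)}w_*^2\,\GMC_{K^0}^{2\gamma}=e^{\gamma^2g_K}\,\GMC_K^{2\gamma},
\]
which identifies the limit as $\Xi$.

In (3), the integral converges exactly when $\sum_j\sigma_j$ does. The convergent case follows from Proposition~\ref{prop:B} and \eqref{eq:conv}. In the divergent case, suppose that $\widehat\mu(n)=O(\omega(n))$ for some realization. Testing $\mu$ against a Fej\'er kernel centered on $I\in\sD_j$, we get
\[
(\min w_*)\,\mu^0(I)\le\mu(I)\lesssim2^{-jd}\sum_{|n|_\infty\le2^j}|\widehat\mu(n)|=O(\omega_j),
\]
because $D/2<d$. By Proposition~\ref{prop:C}, such realizations form a null set.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:A}}

Here $D=d-\gamma^2=\tau(2)$. For large $k$, put
\[
r=\lceil(\log k)^2\rceil,\qquad m=k-r,\qquad h=k^{1/20}.
\]
Fix a smooth function $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi=0$ if $p>2$, and $\chi=\vartheta(V_m-h)$ if $p=2$. By \eqref{eq:osc}, the functions $w\chi$ and $w(1-\chi)$ are multipliers of every order $j\ge m$, with $B$ independent of $k$ and $j$. We decompose
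\begin{equation}\label{eq:split}
w\mu=w\rho_m+\sum_{j\ge m}w\chi\Delta_j+u\,(\mu^{>m}-\mathrm dx),\qquad u=w(1-\chi)\rho_m.
\end{equation}

\step{Step 1. Removing the coarse part and the high points.}

We claim that, almost surely, the first two terms of \eqref{eq:split} have Fourier coefficients $O(k^{1/5}2^{-kD/2})$ on $\cA_k$. This is negligible, since $(k/b_k)^{1/2}\gtrsim k^{1/4}$.

For $n\in\cA_k$ and any $f$,
\[
2^{kD/2}|\widehat f(n)|\le2^{-|k-j|D/2}\,2^{jD/2}\|f\|_j.
\]
Write $\rho_m=\rho_1+\sum_{1\le j<m}\Delta_j$ and apply \eqref{eq:rough} with $q=2$. For both $w\rho_m$ and $\sum_{j>k+r}w\chi\Delta_j$, the largest coefficient on $\cA_k$, multiplied by $2^{kD/2}$, has mean $\lesssim\sqrt k\,2^{-rD/2}$. This is summable in $k$. It remains to show that, for $p=2$, almost surely
\begin{equation}\label{eq:high}
\max_{m\le j\le k+r}2^{jD/2}\|w\chi\Delta_j\|_j=O(k^{1/5}).
\end{equation}

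Take $\Lambda\equiv1$ and fix $A$. By \eqref{eq:as}, it suffices to prove \eqref{eq:high} on the event $\{\inf V\ge-A\}$. Let $\mathcal I$ consist of the $I\in\sD_j$ such that $\cB_m(x)$ holds for all $x\in I$ and $\chi$ does not vanish identically on $2I$. On our event, $w\chi\Delta_j=\sum_{I\in\mathcal I}w\chi f_I$. For $x\in I\in\mathcal I$, \eqref{eq:osc} gives $V_m(x)\le h+1+CR_I$. Hence, by \eqref{eq:rhoV},
\[
\Pi:=2^{jD}\sum_{I\in\mathcal I}a_I^2\lesssim\sum_{I\in\sD_j}e^{CR_I}\int_Ie^{-(V_m-h)_+}\one_{\cB_m}W_j\dd x.
\]
Let $l=k-\lceil k^{3/4}\rceil$. By \eqref{eq:ballot}, the $\Q$-mean of $e^{-(V_m-h)_+}\one_{\cB_m}$ is $\lesssim h^2k^{-3/2}=k^{-1.4}$. Its conditional $\Q$-mean given $\sG_l$ is $\lesssim h^2k^{-3/4}=k^{-0.65}$.

The exponential moments of $R_J$ show that, almost surely, $\max_{J\in\sD_l}R_J\le l$ for large $l$. In that case the layers $i\le l$ contribute at most $2^{l-j}l\le1$ to $R_I$. We now separate the factor $e^{CR_I}$ by H\"older's inequality with a large exponent. This gives
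\[
\E\Pi\lesssim k^{-1.39},\qquad\E[\Pi\mid\sG_l]\lesssim k^{-0.64}\,W_l(\T^d),
\]
where the second bound holds almost surely for all large $k$.

For $J\in\sD_l$, let $F_J=\sum_{I\in\mathcal I,\,I\subset J}w\chi f_I$. It depends only on the layers restricted to $2J$. Let $F$ be the sum of the $F_J$ over one colour class of $\sD_l$. Given $\sG_l$, its summands are independent and centered. By Lemma~\ref{lem:local} on the whole torus and \eqref{eq:as}, almost surely
\[
2^{jD}\,\E[\|F\|_j^2\mid\sG_l]\lesssim k\,\E[\Pi\mid\sG_l]=O(k^{0.36}),
\]
uniformly in $j$. By Lemma~\ref{lem:vectors}(b), and Lemma~\ref{lem:local} on each $J$,
\[
2^{jD}\,\E\big(\|F\|_j-\E[\|F\|_j\mid\sG_l]\big)^2\lesssim(j-l)\,\E\Pi\lesssim k^{-0.64}.
\]
So $2^{jD/2}\|F\|_j$ exceeds its conditional mean by $k^{1/5}$ with probability $\lesssim k^{-1.04}$. This is still summable after a union bound over the colour classes and the $2r+1$ values of $j$. The Borel--Cantelli lemma gives \eqref{eq:high}.

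\step{Step 2. The conditional covariance of the main term.}

Let $c_*=c_{\gamma,d}e^{\gamma^2g(0)}$ and $\mathcal V=\int w^2\dd\GMC_K^{2\gamma}$. For $n\in\cA_k$, put
\[
Z_n=\Big(\frac{b_k|n|^D}{c_*}\Big)^{1/2}\int e^{-2\pi in\cdot x}u(x)\,\big(\mu^{>m}(\mathrm dx)-\mathrm dx\big).
\]
We must prove that $\max_{\cA_k}|Z_n|^2\sim\mathcal V\,dk\log2$. The covariance of $Z$ is governed by the measure $\nu_k=b_ke^{-\gamma^2t_m}u^2\dd x$. The following lemma is proved in \S\ref{ssec:variance}.

\begin{lemma}\label{lem:variance}
Almost surely, $\nu_k(\T^d)\to\mathcal V$, and for every $\eps>0$,
\[
\max\big\{|\widehat\nu_k(n)|:2^{\eps k}\le|n|\le2^{k+2}\big\}\to0.
\]
\end{lemma}

Let $\Theta=e^{\gamma^2K_{>m}}-1$. This function is positive definite and supported in $\{|x|\le3\cdot2^{-m-1}\}$, so we may also regard it as a function on $\R^d$. By (L1) and (L2), $|\partial^\alpha K_{>m}(x)|\lesssim|x|^{-|\alpha|}$ for $\alpha\ne0$. Together with \eqref{eq:tail-kernel}, this gives
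\[
|\partial^\alpha\Theta(x)|\lesssim e^{-\gamma^2t_m}|x|^{-\gamma^2-|\alpha|},\qquad|\alpha|\le d.
\]
In particular $0\le\widehat\Theta(\ell)\lesssim2^{-md}$ for all $\ell$. We claim that, uniformly in $|\ell|\ge2^{k-1}$,
\begin{equation}\label{eq:Theta}
\widehat\Theta(\ell)=(1+o(1))\,c_*e^{-\gamma^2t_m}|\ell|^{-D}.
\end{equation}
Indeed, by \eqref{eq:tail-kernel} the functions $z\mapsto e^{\gamma^2t_m}|\ell|^{-\gamma^2}\Theta(z/|\ell|)$ converge pointwise to $e^{\gamma^2g(0)}|z|^{-\gamma^2}$. Cut them into smooth dyadic pieces supported where $|z|\asymp2^a$, $a\in\Z$. On the unit sphere, the Fourier transform of the $a$-th piece is $O(\min\{2^{aD},2^{-a\gamma^2}\})$, by the trivial bound and by $d$ integrations by parts. Dominated convergence gives \eqref{eq:Theta}, since the Fourier transform of $|z|^{-\gamma^2}$ is $c_{\gamma,d}|\xi|^{-D}$.

Since $\gamma^2<d$, the second moment formula for $\mu^{>m}$ gives $\E[Z_n\overline{Z_{n'}}\mid\sG_m]=\langle v_n,v_{n'}\rangle_{\ell^2(\Z^d)}$, where
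\[
v_n(\ell)=\big(b_k|n|^D\widehat\Theta(\ell)/c_*\big)^{1/2}\,\widehat u(n-\ell).
\]
The vectors $v_n^0(\ell)=(b_ke^{-\gamma^2t_m})^{1/2}\widehat u(n-\ell)$ satisfy $\langle v_n^0,v_{n'}^0\rangle=\widehat\nu_k(n-n')$. The squared ratio of the two prefactors is $1+o(1)$ when $|n-\ell|\le2^{m+r/2}$, and it is always $\lesssim2^{rD}$. By Plancherel's identity and \eqref{eq:deriv} with $|\alpha|=d$,
\[
\sum_{|\ell|>2^{m+r/2}}|\widehat u(\ell)|^2\lesssim2^{-rd}\,2^{md}\sum_{J\in\sD_m}a_J^2.
\]
By \eqref{eq:tau} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:squares}
2^{mD}\sum_{J\in\sD_m}a_J^2\le k^2\quad\text{for large }k.
\end{equation}
Hence $\|v_n-v_n^0\|_2^2\le o(1)\nu_k(\T^d)+Cb_kk^22^{-r\gamma^2}\to0$. We conclude that, almost surely and uniformly in $n,n'\in\cA_k$,
\begin{equation}\label{eq:cov}
\E[Z_n\overline{Z_{n'}}\mid\sG_m]=\widehat\nu_k(n-n')+o(1),\qquad\E[Z_nZ_{n'}\mid\sG_m]=\widehat\nu_k(n+n')+o(1).
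\end{equation}
The second formula follows from the first because $Z_{-n}=\overline{Z_n}$.

\step{Step 3. Gaussian comparison and conclusion.}

Write $Z=\sum_{J\in\sD_m}Z^J$, where $Z^J$ is defined with $\varphi_Ju$ in place of $u$. Given $\sG_m$, these vectors are centered and have a dependency graph of bounded degree. Since $p^2\ge4$, \eqref{eq:fine} gives
\[
\E[\|Z^J\|_\infty^3\mid\sG_m]\lesssim(b_k2^{kD})^{3/2}a_J^3.
\]
Moreover $Z^J=0$ if $\chi\equiv1$ on $2J$. For all other $J$, we claim that $2^{mD/2}a_J=O(e^{-h/4})$ almost surely, uniformly in $J$. If $p>2$, this follows from \eqref{eq:tau} with $s=p$, because $\tau(p)/p-D/2=(\gamma-\gamma_c/2)^2>0$. If $p=2$, some $x\in2J$ has $V_m(x)\ge h$. Proposition~\ref{prop:barrier} gives $4C_0R_J\le V_m(x)+O(1)$, and \eqref{eq:rhoV} proves the claim. Using \eqref{eq:squares}, we obtain almost surely
\begin{equation}\label{eq:third}
\sum_J\E[\|Z^J\|_\infty^3\mid\sG_m]=O\big(k^32^{3rD/2}e^{-h/4}\big)=O(k^{-10}).
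\end{equation}

Let $S$ be the real vector with coordinates $\operatorname{Re}(e^{2\pi ia/k}Z_n)$, for $n\in\cA_k$ and $1\le a\le k$. Its largest coordinate lies between $\cos(\pi/k)\max|Z_n|$ and $\max|Z_n|$. Its dimension $L$ satisfies $\log L\sim dk\log2$. Given $\sG_m$, let $G$ be a centered Gaussian vector with the covariance of $S$, and let $M_k=\E[\max G\mid\sG_m]$.

By \eqref{eq:cov} and Lemma~\ref{lem:variance}, all coordinates have variance $\mathcal V/2+o(1)$. Hence $M_k^2\le(\mathcal V+o(1))\log L$. For the opposite bound, take $a=k$ and a $2^{\eps k}$-separated set of $\gtrsim2^{(1-\eps)kd}$ points of $\cA_k$ with nonnegative coordinates. The corresponding coordinates of $G$ have pairwise covariances $o(1)$. The Sudakov--Fernique comparison with independent variables gives $M_k^2\ge(1-\eps-o(1))\mathcal V\,dk\log2$. Thus $M_k^2\sim\mathcal V\,dk\log2$.

By Gaussian concentration, Lemma~\ref{lem:gauss} and \eqref{eq:third}, the events $E_k=\{|\max S-M_k|>k^{1/4}\}$ almost surely satisfy $\PP(E_k\mid\sG_m)\le k^{-2}$ for large $k$. Apply the Borel--Cantelli lemma to $E_k\cap\{\PP(E_k\mid\sG_m)\le k^{-2}\}$. It follows that only finitely many $E_k$ occur, which proves Proposition~\ref{prop:A}.\qed

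\subsection{Proof of Lemma~\ref{lem:variance}}\label{ssec:variance}

Suppose first that $p>2$. Let $\rho_j'$ and $\Delta_j'$ be the analogues of $\rho_j$ and $\Delta_j$ for the subcritical parameter $2\gamma$. Then $\nu_k=w^2\rho_m'$, so its mass converges to $\mathcal V$. Apply \eqref{eq:rough} to the parameter $2\gamma$, with $q$ close to $1$. It gives $\|w^2\Delta_j'\|_j=O(2^{-cj})$ almost surely. Summing over $j$, we get $\sup_k|\widehat\nu_k(n)|\to0$ as $|n|\to\infty$.

Now let $p=2$, so that $\nu_k=b_kw^2(1-\chi)^2W_m$. Take $\Lambda\equiv1$ and fix $A$. It suffices to prove the lemma on $\{\inf V\ge-A\}$. Let $N$ be the power of $2$ with $N\le k<2N$, and put
\[
l=\lceil N^{0.99}\rceil,\qquad H=(\log N)^2,\qquad\mathcal G=\Big\{x:\min_{l\le i\le m}V_i(x)\ge H\Big\},\qquad\widetilde\nu_k=\one_{\mathcal G}\,\nu_k.
\]

\step{Step 1. Replacing $\nu_k$ by $\widetilde\nu_k$.}

For $j\ge l$, let
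\[
B_j=\int U_j\one_{\cB_j}\one_{\{\min_{l\le i\le j}V_i<H\}}W_j\dd x.
\]
By Lemma~\ref{lem:ballot}(a), this is a nonnegative submartingale, since the last indicator is nondecreasing in $j$. Decompose according to the first $i\ge l$ with $V_i<H$. Lemma~\ref{lem:ballot}(a) and \eqref{eq:ballot} give
\[
\E B_j\le(H+A+C)\sum_{i\ge l}\Q(\cB_i,\,V_i<H)\lesssim H^3l^{-1/2}.
\]
By Doob's inequality, $\PP(\sup_jB_j>N^{-0.48})\lesssim H^3N^{-0.015}$, which is summable over the powers of $2$. Since $V_m\ge h$ wherever $\chi\ne1$, almost surely on our event
\[
\|\nu_k-\widetilde\nu_k\|_{\rm TV}\lesssim b_kh^{-1}B_m=O(k^{-0.03}).
\]

\step{Step 2. Replacing $\widetilde\nu_k$ by its conditional mean.}

Let $\overline\nu_k=\E[\widetilde\nu_k\mid\sG_l]$. For $l\le i\le m$,
\[
\E[\one_{\mathcal G}W_m\mid\sG_i]^2\le W_i^2\one_{\{V_i\ge H\}}\lesssim2^{id}e^{-H}W_i.
\]
By Lemma~\ref{lem:two}, $\sum_{J\in\sD_l}\E[\widetilde\nu_k(J)^2]\lesssim k^2e^{-H}$. Given $\sG_l$, the restrictions of $\widetilde\nu_k$ to the cubes of one colour class of $\sD_l$ are independent. Apply Lemma~\ref{lem:vectors}(a), with $q=2$ and $Q=k$, to their Fourier coefficients in $\{|n|\le2^{k+2}\}$. On this set the $\ell^Q$ and $\ell^\infty$ norms are uniformly equivalent. Therefore
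\[
\E\max_{|n|\le2^{k+2}}\big|(\widetilde\nu_k-\overline\nu_k)^{\wedge}(n)\big|^2\lesssim k^3e^{-H}.
\]
This is summable in $k$, so the maximum tends to $0$ almost surely.

\step{Step 3. Identifying the conditional mean.}

We have $\overline\nu_k=w^2P_k(V_l)W_l$, where
\[
P_k(v)=b_k\,\E_\Q[(1-\chi)^2\one_{\mathcal G}\mid V_l=v].
\]
This vanishes for $v<H$, and it is $\lesssim v$ for $v\ge H$ by Lemma~\ref{lem:ballot}(a). For $v\ge H$, dropping the factor $(1-\chi)^2$ changes it by $O(vh^2/k)$, by Lemma~\ref{lem:ballot}(b). The variance of $V_m-V_l$ is asymptotic to $2db_k^2$, and $l^{0.502}=o(b_k)$. So Lemma~\ref{lem:ballot}(d) gives
\[
P_k(v)=(1+o(1))(\pi d)^{-1/2}v+O(H),\qquad\text{uniformly for }-A\le v\le l^{0.502}.
\]
The integral $\int V_l\one_{\{V_l>l^{0.502}\}}W_l\dd x$ has mean $\lesssim l\exp(-cl^{0.004})$, so it tends to $0$ almost surely. Also $HW_l(\T^d)\to0$ by \eqref{eq:as}, and $\int|V_l|W_l\dd x$ stays bounded by Lemma~\ref{lem:critical}. Hence
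\[
\big\|\overline\nu_k-(\pi d)^{-1/2}w^2V_lW_l\big\|_{\rm TV}\to0.
\]

It remains to prove the two assertions for $(\pi d)^{-1/2}w^2V_lW_l$. Its mass tends to $\mathcal V$ by Lemma~\ref{lem:critical}. Moreover,
\[
\E\|\nabla(w^2V_lW_l)\|_{L^1}\lesssim\E_\Q[(1+|V_l|)(1+|\nabla V_l|)]\lesssim l2^l.
\]
So almost surely its $n$-th Fourier coefficient is $O(4^l/|n|)$. Since $l=o(k)$, this tends to $0$ uniformly for $|n|\ge2^{\eps k}$.\qed

\subsection{Proof of Proposition~\ref{prop:B}}

Now $1<p<2$. Fix $q\in(p,2)$ and $\kappa\in(1,q/p)$. Choose $\delta>0$ and an integer $s\ge3$ such that
\[
\eta:=1-(1+\delta)(q-1)>0,\qquad\eta(s/q-1)\ge2.
\]
Let $\Omega_A$ be the event of Proposition~\ref{prop:barrier}, with $\lambda=qC_0/(q/p-\kappa)$. We shall prove that, for large $j$,
\begin{equation}\label{eq:goal}
\E\big[\one_{\Omega_A}\|\Delta_j/\omega_j\|_j^s\big]\lesssim\sigma_j.
\end{equation}
Summing over $j$ and letting $A\to\infty$, we then get $\|\Delta_j\|_j=o(\omega_j)$ almost surely. For $n\in\cA_k$ it follows that
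\[
|\widehat\mu(n)|\le|\widehat\rho_1(n)|+\sum_j\min\{1,2^{-(k-j)d}\}\|\Delta_j\|_j=o(\omega_k),
\]
because $\omega_j/\omega_k\le2^{(k-j)D/2}(1+|k-j|)^{1/2}$ and $0<D/2<d$. So it suffices to prove \eqref{eq:goal}.

\step{Step 1. Nested blocks separated by corridors.}

Let $r_1$ be a large integer, and let $j>r_1$. Put $r_{l+1}=\min\{j,\lfloor r_l^{1+\delta}\rfloor\}$, and let $L$ be the first index with $r_L=j$. If $r_1$ is large enough, then $r_l\ge2^{l-1}r_1$ for $l<L$. The \emph{blocks of level $l$} are the cubes of $\sD_{j-r_l}$. The only block of level $L$ is the torus. For $l<L$, put
\[
m_l=j-\lfloor r_l/2\rfloor\ge j/2.
\]

Call $I\in\sD_j$ \emph{retained} if, for each $l<L$, it lies at distance at least $4\cdot2^{-m_l}$ from the boundary of its block of level $l$. The proportion of cubes that are not retained is at most $\sum_{l<L}8d\,2^{-r_l/2}$. We fix $r_1$, independently of $j$, so that this is at most $1/2$. For a block $J$, let $J^\circ$ be the union of the retained cubes in $J$.

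For a retained cube $I$, let $G_I\in\sG_j$ be the event that
\begin{itemize}
\item[(i)] for all $x\in I$, $\cB_j(x)$ holds and $U_j(x)\ge\lambda R_I$;
\item[(ii)] for each $l<L$, the block $J$ of level $l+1$ containing $I$ satisfies $W_{m_l}(J^\circ)\le Ae^{-y_{m_l}}$.
\end{itemize}
Every $G_I$ contains $\Omega_A$. For a block $J$, put
\[
\xi_J=\omega_j^{-1}\sum_{I\subset J^\circ}\one_{G_I}f_I.
\]

For $l<L$, the vectors $\xi_J$ of level $l$ are independent and centered given $\sG_{m_l}$. They are centered because $\E[f_I\mid\sG_j]=0$. For independence, note that the conditions in (ii) with index at least $l$ are $\sG_{m_l}$-measurable. Everything else in $\xi_J$ depends only on the layers restricted to $\bigcup_{I\subset J^\circ}2I$. For distinct $J$, these sets are more than $3\cdot2^{-m_l}$ apart.

\step{Step 2. The gain from the barrier.}

Let
\[
\beta_I=e^{y_j}\int_Ie^{-(\kappa-1)U_j}\one_{\cB_j}W_j\dd x.
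\]
On $G_I$, by \eqref{eq:rhoV} and the choice of $\lambda$, every $x\in I$ satisfies
\[
(a_I/\omega_j)^q\lesssim e^{qC_0R_I-qU_j(x)/p}\le e^{-\kappa U_j(x)}.
\]
Averaging over $x\in I$ gives
\begin{equation}\label{eq:a-beta}
\one_{G_I}(a_I/\omega_j)^q\lesssim\min\{1,\beta_I\}.
\end{equation}
By \eqref{eq:ballot} with $i=0$ and with $i=m_l$,
\begin{equation}\label{eq:beta}
\E\sum_{I\in\sD_j}\beta_I\lesssim\sigma_j,\qquad\E[\beta_I\mid\sG_{m_l}]\lesssim r_l^{-1}e^{y_{m_l}}W_{m_l}(I).
\end{equation}
Here we used $e^{y_j}\le\sqrt2\,e^{y_{m_l}}$.

Let $J$ be a block of level $l+1$, and let $J'$ range over its sub-blocks of level $l$. By Lemma~\ref{lem:local} and \eqref{eq:a-beta},
\[
v_J:=\E\Big[\|\xi_J\|_j^q+\sum_{J'}\|\xi_{J'}\|_j^q\Bigm|\sG_{m_l}\Big]\lesssim r_{l+1}^{q-1}\sum_{I\subset J^\circ}\E[\one_{G_I}\beta_I\mid\sG_{m_l}].
\]
Note that $r_{l+1}^{q-1}\le r_l^{1-\eta}$. The first bound in \eqref{eq:beta} gives $\E\sum_Jv_J\lesssim r_l\sigma_j$. The second bound and condition (ii) give the deterministic estimate $v_J\lesssim r_l^{-\eta}$. By the choice of $s$,
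\begin{equation}\label{eq:v}
\E\sum_Jv_J^{s/q}\lesssim r_l^{-\eta(s/q-1)}\,r_l\sigma_j\le r_l^{-1}\sigma_j.
\end{equation}

\step{Step 3. Merging the blocks and filling the corridors.}

Let $T_l$ be the sum of $\E\|\xi_J\|_j^s$ over the blocks of level $l$. A block of level $1$ contains a bounded number of cubes. So \eqref{eq:deriv}, \eqref{eq:a-beta} and \eqref{eq:beta} give
\[
T_1\lesssim\sum_I\E\big[\one_{G_I}(a_I/\omega_j)^s\big]\lesssim\sigma_j.
\]
Apply Lemma~\ref{lem:vectors}(c) in each block of level $l+1$, conditionally on $\sG_{m_l}$ and with $\eps=l^{-2}$. By \eqref{eq:v},
\[
T_{l+1}\le(1+l^{-2})T_l+Cl^{2s}2^{-l}\sigma_j.
\]
Both $\prod_l(1+l^{-2})$ and $\sum_ll^{2s}2^{-l}$ are finite. Hence $\E\|\xi_{\T^d}\|_j^s=T_L\lesssim\sigma_j$.

Finally, translate all the blocks by $z\in2^{-j}\Z^d/\Z^d$ and repeat the construction. This gives vectors $\xi^z$ with $\E\|\xi^z\|_j^s\lesssim\sigma_j$, uniformly in $z$. Each cube of $\sD_j$ is retained for the same proportion $\varrho\ge1/2$ of the translations. So on $\Omega_A$ the average of the $\xi^z$ equals $\varrho\Delta_j/\omega_j$. Minkowski's inequality gives \eqref{eq:goal}.\qed

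\subsection{Proof of Proposition~\ref{prop:C}}

Let $\Sigma_n=\sum_{j\le n}\sigma_j$, which tends to infinity. Put
\[
\cE_j(x)=\cB_j(x)\cap\{V_j(x)\le y_j+1\},\qquad N_n(x)=\sum_{j=1}^ne^{y_j}\one_{\cE_j(x)}W_j(x).
\]

\step{Step 1. The first moment.}

For $j\ge2$, let $F_j$ be the event of Lemma~\ref{lem:ballot}(c) for the walk $V$, with $n=j$ and $b=y_j$. Then $\Q(F_j)\gtrsim j^{-3/2}$. For $1\le i<j/2$, the Markov property at time $i$ and two applications of Lemma~\ref{lem:ballot}(b) give
\[
\Q(F_j,\,V_i<y_i)\lesssim(1+y_i)^3\,i^{-3/2}j^{-3/2}.
\]
Since $y_i\le\log i$, we can fix $i_0$ so that the sum of these probabilities over $i_0<i<j/2$ is at most $\Q(F_j)/2$ for every $j$. Fix $A=1+y_{i_0}$. If $F_j$ holds and $V_i\ge y_i$ for $i_0<i<j/2$, then $\cE_j$ holds. Together with \eqref{eq:ballot}, this shows that $\Q(\cE_j)\asymp j^{-3/2}$.

By Lemma~\ref{lem:key}, $\Q_x(\cE_j,\,R_I>R)\lesssim e^{-R}j^{-3/2}$ for $x\in I\in\sD_j$. Define $N_n'\le N_n$ by adding the condition $R_I\le R$ to $\cE_j(x)$. For a large constant $R$, we obtain $\E\int N_n'\dd x\gtrsim\Sigma_n$ for $n\ge2$.

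\step{Step 2. The second moment.}

Splitting the sum at $j=2i$ shows that $\sum_{i<j\le n}e^{y_j}(j-i)^{-3/2}\lesssim e^{y_i}+\Sigma_n$. So \eqref{eq:ballot} gives, for $0\le i\le n$,
\[
\E[N_n\mid\sG_i]\le N_i+C(e^{y_i}+\Sigma_n)(1+U_i)\one_{\cB_i}W_i.
\]
On $\cE_j$ we have $e^{y_j}W_j\lesssim2^{jd}$. Hence the $j$-th term of $N_i$ has second moment $\lesssim2^{jd}\sigma_j$. By the Cauchy--Schwarz inequality,
\[
2^{-id}\,\E N_i^2\lesssim\sum_{j\le i}2^{-(i-j)d/2}\sigma_j.
\]
Also, by \eqref{eq:ballot},
\[
2^{-id}\,\E\big[(1+U_i)^2\one_{\cB_i}W_i^2\big]\lesssim e^{-y_i}\,\E_\Q\big[(1+U_i)^2e^{-U_i};\cB_i\big]\lesssim e^{-y_i}(1+i)^{-3/2}.
\]
Lemma~\ref{lem:two} with $l=0$ now gives $\E(\int N_n\dd x)^2\lesssim\Sigma_n+\Sigma_n^2\lesssim\Sigma_n^2$.

\step{Step 3. From high points to heavy cubes.}

By the Paley--Zygmund inequality, $\int N_n'\dd x\to\infty$ with some probability $c_1>0$. On this event, for infinitely many $j$ there is a cube $I\in\sD_j$ with $R_I\le R$ and $\inf_IV_j\le y_j+1$. By \eqref{eq:osc} and \eqref{eq:rhoV}, such a cube satisfies $\inf_I\rho_j\gtrsim2^{jd}\omega_j$.

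Fix $n$. Stop at the first $j\ge n$ for which such a cube exists, and choose one in a $\sG_j$-measurable way. Given $\sG_j$, the variable $2^{jd}\mu^{>j}(I)$ has mean $1$. By \eqref{eq:fine}, it has a uniformly bounded moment of some order larger than $1$. So it exceeds $1/2$ with conditional probability at least $c_2>0$. Thus, for every $n$,
\[
\PP\big(\mu(I)\ge c\,\omega_j\text{ for some }j\ge n\text{ and }I\in\sD_j\big)\ge c_1c_2.
\]
Hence $\limsup_j\omega_j^{-1}\max_I\mu(I)>0$ with positive probability. This is a tail event, because $\mu=\rho_i\mu^{>i}$ with $\rho_i$ positive and continuous. So it has probability one.

To show that the upper limit is infinite, put
\[
\Sigma(t)=1+\int_1^t\Lambda(v)v^{-3/2}\dd v,\qquad\widetilde\Lambda(t)=\max_{1\le v\le t}\frac{\Lambda(v)}{\Sigma(v)}.
\]
Then $\widetilde\Lambda$ is a gauge. Both $\Lambda$ and $\Sigma$ tend to infinity, so $\widetilde\Lambda=o(\Lambda)$. Moreover $\int_1^t\widetilde\Lambda(v)v^{-3/2}\dd v\ge\log\Sigma(t)\to\infty$. Applying what we have proved to $\widetilde\Lambda$ completes the proof.\qed

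\appendix

\section{Proofs of the technical tools}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
(a) By symmetrization, it suffices to treat a sum $\sum_i\pm v_i$ with independent signs and deterministic vectors satisfying $\sum_i\|v_i\|^q=1$. The vectors with $\|v_i\|>Q^{-1/q}$ have total norm at most $Q^{1-1/q}$. For the others, the Khintchine and Minkowski inequalities give
\[
\Big(\E\Big\|\sum\pm v_i\Big\|^2\Big)^{1/2}\le\sqrt Q\Big(\sum\|v_i\|^2\Big)^{1/2}\le Q^{1-1/q}.
\]

(b) Let $M_i=\E[\|S\|\mid Z_1,\dots,Z_i]$ and $d_i=M_i-M_{i-1}$. Put $M_i'=\E[\|S-Z_i\|\mid Z_1,\dots,Z_{i-1}]$. Then $|M_i-M_i'|\le\|Z_i\|$. Since $Z_i$ is centered, also $0\le M_{i-1}-M_i'\le\E\|Z_i\|$. Hence
\[
d_i\le\|Z_i\|,\qquad|d_i|\le\|Z_i\|+\E\|Z_i\|.
\]
The $d_i$ are orthogonal, which gives (b).

(c) We may assume $v=1$. Let $x\ge0$ and $z\ge-x$. The binomial theorem, used separately for $|z|\le x$ and for $z>x$, gives
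\[
(x+z)^s\le x^s+sx^{s-1}z+z_+^s+C_s\big(x^{s-q}|z|^q+xz_+^{s-1}\big).
\]
Take $x=M_{i-1}$ and $z=d_i$, take expectations, and sum over $i$. Since $Z_i$ is independent of $M_{i-1}$ and $s-q\ge1$, we get
\[
\E\|S\|^s\le1+\sum_i\E\|Z_i\|^s+C\,\E\|S\|^{s-q}+C\sum_i\E\|Z_i\|^{s-1}.
\]
For $z\ge0$ we have $z^{s-q}\le\eps z^s+\eps^{-s}$ and $z^{s-1}\le\eps z^s+\eps^{-s}z^q$. Therefore
\[
(1-C\eps)\,\E\|S\|^s\le(1+C\eps)\sum_i\E\|Z_i\|^s+C\eps^{-s}.
\]
Replacing $\eps$ by a small constant multiple of itself gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $\beta=\log L$ and $m(x)=\beta^{-1}\log\sum_ie^{\beta x_i}$. Then $\max x\le m(x)\le\max x+1$. As multilinear forms on $\ell^\infty$, the first three derivatives of $m$ have norms $O(1)$, $O(\beta)$ and $O(\beta^2)$. Let $F=\phi\circ m$, where $\phi$ increases smoothly from $0$ to $1$ on $[t+1,t+2]$. Then $\|F'''\|\lesssim\beta^2$, and it suffices to bound $|\E F(S)-\E F(G)|$.

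Take $G$ independent of the $Z_a$, and let $Y=\sqrt\lambda\,S+\sqrt{1-\lambda}\,G$. Let $N_a$ and $N_a'$ be the sums of the $Z_b$ within graph distance $1$ and $2$ of $a$, respectively. The covariance of $S$ is $\sum_aC_a$, where $C_a=\E[Z_a\otimes N_a]$. Gaussian integration by parts gives
\[
2\frac{\mathrm d}{\mathrm d\lambda}\E F(Y)=\sum_a\Big(\lambda^{-1/2}\,\E F'(Y)[Z_a]-\E F''(Y)[C_a]\Big).
\]
By independence,
\[
\E F'(Y-\sqrt\lambda N_a)[Z_a]=0,\qquad\E F''(Y-\sqrt\lambda N_a')[Z_a\otimes N_a-C_a]=0.
\]
By Taylor's formula, the absolute value of the $a$-th term is therefore
\[
\lesssim\beta^2\Big(\E\big[\|Z_a\|\|N_a\|(\|N_a\|+\|N_a'\|)\big]+\E\big[\|Z_a\|\|N_a\|\big]\,\E\|N_a'\|\Big),
\]
where all norms are in $\ell^\infty$. The degree is bounded, so the sum over $a$ is $\lesssim\beta^2\sum_a\E\|Z_a\|^3$. Integrating over $0<\lambda<1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ballot}]
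(a) The submartingale property follows from the convexity of $x\mapsto x_+$. For a centered Gaussian variable $\xi$ and $u\ge0$, we have $\E[\xi-u\mid\xi>u]\le\E[\xi\mid\xi>0]$. So the undershoot at $\tau_a$ has bounded mean, and optional stopping gives the bounds on the mean. By the Harris inequality,
\[
a+C\ge\E\big[(a+S_n)_+\one_{\{\tau_a>n\}}\big]\ge\E[(S_n)_+]\,\PP(\tau_a>n)\gtrsim\sqrt n\,\PP(\tau_a>n).
\]

(b) We may assume $n\ge3$. By (a), the condition on the first $\lfloor n/3\rfloor$ steps has probability $\lesssim\min\{1,(1+a)/\sqrt n\}$. During the last $\lfloor n/3\rfloor$ steps, the reversed walk $S_{n-i}-S_n$ stays above $-b-1$, which has probability $\lesssim(1+b)/\sqrt n$. Given both groups of steps, $S_n$ has density $\lesssim n^{-1/2}$.

(c) Embed the walk in a Brownian motion. By the reflection principle, Brownian motion killed at $0$ has transition density $\asymp uvT^{-3/2}$ from $u$ to $v$ in time $T$, when $0<u,v\lesssim\sqrt T$. So with probability $\gtrsim n^{-1/2}$, the motion stays above $-1$ until step $\lfloor n/2\rfloor$ and then lies in $[b+\sqrt n,b+2\sqrt n]$. From there, with probability $\gtrsim n^{-1}$, it stays above $b$ and ends in $[b,b+1]$.

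(d) The Brownian motion stays above $-a$ until step $n$ with probability $\PP(|S_n|\le a)$. This gives the lower bound. The probability that it oscillates by more than $\log n$ during one of the $n$ steps is $\lesssim ne^{-c(\log n)^2}\lesssim1/n$. This gives the upper bound.
\end{proof}

\end{document}
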